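\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title{A second Hamilton cycle in regular graphs\\ of degree at least $15$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehan conjectured that no $4$-regular graph has exactly one Hamilton cycle. This would imply the same for $r$-regular graphs for all $r\ge3$. Liu, Liu and Ning recently proved the statement for $r\ge17$. We prove it for $r\ge15$. The main tool is a local lemma for events along a path, proved by eliminating one variable at a time. It yields a transversal theorem for set systems on a cycle, to which we apply Thomassen's criterion on independent dominating sets. It also gives a second Hamilton cycle in every Hamiltonian graph whose minimum and maximum degrees satisfy $\Delta-1\le(3/2)^{\delta-1}/(e(\delta-1))$. Finally, we show that for every $3\le r\le9$ there are $r$-regular graphs with a Hamilton cycle for which no such dominating set exists. This was previously known for $r\le6$.
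\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple. We call a graph \emph{uniquely Hamiltonian} when it has one Hamilton cycle and no other. Cycles have this property, and it is an old problem whether any other regular graph does.

Smith showed that no cubic graph is uniquely Hamiltonian (see Tutte~\cite{Tutte}). Thomason~\cite{Thomason} proved the same for every graph whose degrees are all odd, which settles the problem for odd $r$. By Petersen's $2$-factor theorem, all even degrees $r\ge4$ would follow from the next conjecture, made in 1975.

\begin{conjecture}[Sheehan~\cite{Sheehan}]\label{conj}
No $4$-regular graph is uniquely Hamiltonian.
\end{conjecture}

Thomassen~\cite{Th98} excluded all degrees $r\ge300$ by applying the Lov\'asz Local Lemma together with a criterion from~\cite{Th97}. Haxell, Seamone and Verstra\"ete~\cite{HSV} reached $r\ge23$ with a better random construction. The best bound so far is due to Liu, Liu and Ning, who used Harris's analysis~\cite{Harris} of the Moser--Tardos algorithm.

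\begin{theorem}[{\cite[Theorem~1.3]{LLN}}]
For $r\ge17$, no $r$-regular graph is uniquely Hamiltonian.
\end{theorem}

Our main result lowers this bound.

\begin{theorem}\label{thm:main}
For $r\ge15$, every Hamiltonian $r$-regular graph has at least two Hamilton cycles.
\end{theorem}

In view of Thomason's theorem, the new case is $r=16$. We do not prove Conjecture~\ref{conj}, and the degrees $r\in\{4,6,8,10,12,14\}$ remain open.

We follow the terminology of~\cite{LLN}. Given a Hamilton cycle $C$ of $G$, the edges of $C$ are \emph{red} and all other edges are \emph{green}. A vertex set is \emph{red-stable} if it spans no red edge. It is \emph{green-dominating} if each vertex outside it is joined to it by a green edge. A \emph{red-stable transversal} of a family $\cD$ of subsets of $V(C)$ is a red-stable set that intersects all members of $\cD$. Theorem~\ref{thm:main} is a consequence of the following result, whose first part was proved for $k\ge17$ in~\cite{LLN}.

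\begin{theorem}\label{thm:transversal}
Let $C$ be a cycle, and let $\cD$ be a family of $k$-element subsets of $V(C)$ such that each vertex lies in at most $s$ members. Then $\cD$ has a red-stable transversal in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $k\ge15$ and $s\le k$;
\item $s\le (3/2)^k/(ek)$.
\end{enumerate}
\end{theorem}

The second part applies to graphs that are far from regular.

\begin{corollary}\label{cor:irregular}
A Hamiltonian graph with minimum degree $\delta$ and maximum degree $\Delta$ has at least two Hamilton cycles whenever
\[
\Delta-1\le\frac{(3/2)^{\delta-1}}{e(\delta-1)}.
\]
\end{corollary}

The bounds above all come from red-stable green-dominating sets, so it is natural to ask how far this method can go. Thomassen~\cite{Th98} observed that such sets may fail to exist for $r=4$. Goedgebeur, Jooken, Lo, Seamone and Zamfirescu~\cite{GJLSZ} found examples for $r=5$ and $r=6$ by computer search. We construct examples up to $r=9$.

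\begin{theorem}\label{thm:limit}
For each $r$ with $3\le r\le9$, there are infinitely many $r$-regular graphs with a Hamilton cycle for which no red-stable green-dominating set exists.
\end{theorem}

Thus the least degree from which these sets always exist lies between $10$ and $16$.

We write $N_H[v]$ for the closed neighborhood of $v$ in a graph $H$. Families may have repeated members, which are counted with multiplicity. Section~\ref{sec:lll} contains the local lemma. In Section~\ref{sec:transversal} we prove Theorem~\ref{thm:transversal} and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:irregular}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}.

\subsection{Outline of the proofs}

In an $r$-regular graph, the closed green neighborhoods have $r-1$ elements, and each vertex lies in $r-1$ of them. A red-stable transversal of these sets is green-dominating, so Thomassen's criterion gives a second Hamilton cycle. This reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:transversal}.

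To find the transversal we use the random set of Liu, Liu and Ning~\cite{LLN}. One vertex of $C$ is deleted and the remaining path is numbered. Each even vertex $2i$ is selected according to a random bit $\xi_i$, and an odd vertex is selected when neither neighbor is. The indicator of the event that a given set is missed is then a product of factors $1-\xi_i$ and $\xi_i\vee\xi_{i+1}$. The treatment of the deleted vertex by a final union bound is also taken from~\cite{LLN}.

The difference lies in the analysis. In~\cite{LLN} each bad event is covered by atomic events, one for each minimal vertex cover of a union of paths. The overlaps between these events are lost. We keep each event whole and bound its conditional probability by induction on the variables. As in the lopsided Local Lemma~\cite{ES,GST,Harris}, fixing a variable is charged only for the events that need its other value.

Two features of the induction give the improvement. First, a bad event may carry a fractional penalty instead of being forbidden. When one of its factors is removed, its penalty is multiplied by a constant $\alpha<1$, and the induction hypothesis still applies to it. (Fractional penalties appear in another form in the soft-core Local Lemma of Scott and Sokal~\cite{SS}.) Second, monotonicity recovers most of the overlap. A run of $\ell$ consecutive factors $\xi_i\vee\xi_{i+1}$ gets a weight $h_\ell$ with
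\[
h_\ell=\beta h_{\ell-2}+t\beta^2h_{\ell-3}.
\]
Here $t$ is about $2/3$, whereas the corresponding recurrence in~\cite{LLN} has $t=1$.

For Theorem~\ref{thm:limit} we adapt the tree-like constructions of unsatisfiable formulas with few occurrences per variable, due to Hoory and Szeider~\cite{HS} and to Gebauer, Szab\'o and Tardos~\cite{GST}. The role of a Boolean variable is played by a red path on three vertices.

\section{A local lemma along a path}\label{sec:lll}

Let $k\ge2$ and $s\ge1$ be integers, let $\alpha,\beta,p\in(0,1)$, and put $q=1-p$. Define
\[
t=1-\frac pq(1-\beta),\qquad
\sigma_j=1-\frac{1-(1-\alpha^k)^j}{\alpha}\quad(j\ge0),
\]
and
\[
h_0=1,\quad h_1=\beta+t\beta,\quad h_2=\beta+t\beta^2,\quad
h_\ell=\beta h_{\ell-2}+t\beta^2h_{\ell-3}\quad(\ell\ge3).
\]
We call $(\alpha,\beta,p)$ \emph{admissible for $(k,s)$} if
\begin{enumerate}[label=(A\arabic*),leftmargin=3.5em]
\item\label{A1} $p\alpha\,\sigma_{2s}\ge q(1-\alpha)$;
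\item\label{A2} $q\beta\,\sigma_s\ge p(1-\beta)$;
\item\label{A3} $\beta\le\alpha^2$, and $h_\ell\le\alpha^\ell$ for $1\le\ell\le k-1$;
\item\label{A4} $2\alpha(1-\alpha^k)^{2s}\ge1$.
\end{enumerate}
An admissible triple is fixed for the rest of this section. The sequence $\sigma_j$ decreases from $\sigma_0=1$, and $\sigma_{2s}>0$ by \ref{A1}. Since $\sigma_s\le1$, condition \ref{A2} gives
\begin{equation}\label{eq:t}
t\ge1-\beta .
\end{equation}
By \ref{A4} we have $e^{2s\alpha^k}\le(1-\alpha^k)^{-2s}\le2\alpha\le e^{\alpha}$, and so
\begin{equation}\label{eq:small}
s\alpha^{k-1}\le 1/2 .
\end{equation}

\subsection{Products and their weights}

Let $\xi_i$ ($i\in\mathbb Z$) be variables with values in $\{0,1\}$, and write $\xi\vee\xi'=\max\{\xi,\xi'\}$. We attach \emph{literals} to the integers, which we call \emph{sites}.
\begin{itemize}
\item The only literal at site $2i$ is $1-\xi_i$. It is \emph{negative}.
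\item The literals at site $2i+1$ are the \emph{edge} $\xi_i\vee\xi_{i+1}$ and the \emph{singletons} $\xi_i$ and $\xi_{i+1}$. They are \emph{positive}.
\end{itemize}
Thus $\xi_i$ can occur only at the sites $2i-1$, $2i$ and $2i+1$.

A \emph{product} $f$ is a finite set of literals at distinct sites in which no variable occurs both in a negative and in a positive literal. Its \emph{length} $|f|$ is the number of its literals. We also write $f$ for the $\{0,1\}$-valued function obtained by multiplying the literals.

Suppose that $f$ does not contain $1-\xi_i$. Substituting $\xi_i=1$ deletes the literals in which $\xi_i$ occurs. Substituting $\xi_i=0$ gives the zero function if $f$ contains a singleton $\xi_i$. Otherwise it turns each edge containing $\xi_i$ into a singleton at the same site, and the result is a product of the same length.

A variable is \emph{forced} in $f$ if it occurs as a singleton. The edges of $f$ that contain no forced variable form vertex-disjoint paths on the set of variables. Let these paths have $\ell_1,\dots,\ell_m\ge1$ edges, and suppose that $f$ has $a$ negative literals and $b$ forced variables. The \emph{weight} of $f$ is
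\[
W(f)=\alpha^a\beta^b\,h_{\ell_1}\cdots h_{\ell_m}.
\]
The zero function is given weight $0$.

\begin{lemma}\label{lem:weight}
Let $f$ be a product.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|f|\le k-1$, then $W(f)\le\alpha^{|f|}$.
\item If $f$ is nonempty and has no negative literal, then some variable $\xi_i$ occurring in $f$ satisfies
\[
W(f)=tW(f_0)+\beta W(f_1),
\]
where $f_0$ and $f_1$ are obtained from $f$ by substituting $\xi_i=0$ and $\xi_i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A forced variable occurs in at most two literals. Hence $|f|\le a+2b+\ell_1+\dots+\ell_m$, and the bound follows from \ref{A3}.

(ii) If some variable $\xi_i$ is forced, then $f_0=0$ and $W(f)=\beta W(f_1)$. Otherwise take one of the paths, say on the variables $\xi_j,\dots,\xi_{j+\ell}$, and let $i=j+1$. Write $W(f)=h_\ell W'$. The substitutions do not affect the other paths.

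If $\ell=1$, then $W(f_1)=W'$ and $W(f_0)=\beta W'$. If $\ell\ge2$, then setting $\xi_i=1$ deletes the first two edges, so $W(f_1)=h_{\ell-2}W'$. Setting $\xi_i=0$ forces $\xi_j$ and $\xi_{j+2}$. Hence $W(f_0)=\beta^2W'$ if $\ell=2$, and $W(f_0)=\beta^2h_{\ell-3}W'$ if $\ell\ge3$. In each case the identity is the definition of $h_\ell$.
\end{proof}

\subsection{The main estimate}

A \emph{system} consists of a finite set of variables, some of which are \emph{marked}, and a finite family $\cF$ of products in these variables, such that
\begin{itemize}
\item every member of $\cF$ has length at most $k$;
\item for every site, at most $s$ members of $\cF$ have a literal at that site;
\item no marked variable occurs in a negative literal of a member of $\cF$.
\end{itemize}
The variables of a system are independent random variables. A marked variable equals $1$ with probability $\beta$, and an unmarked one with probability $p$. The \emph{function} of the system is
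\[
\Pi=\prod_{g\in\cF}\bigl(1-\alpha^{k-|g|}g\bigr).
\]
Each factor takes values in $[0,1]$. A member of length $k$ is forbidden outright, while a shorter member is only penalized. A product is \emph{compatible} with a system if it uses only variables of the system and has no marked variable in a negative literal.

\begin{lemma}\label{lem:main}
If $\Pi$ is the function of a system and $f$ is a compatible product, then
\[
\E[f\,\Pi]\le W(f)\,\E[\Pi].
\]
\end{lemma}

\begin{proof}
Define the \emph{size} of a system to be twice the number of unmarked variables plus the number of marked variables. We use induction on the size and, for a fixed size, on the number of variables occurring in $f$. The statement is trivial for the empty product, so let $f$ be nonempty.

We shall use the inequality
\begin{equation}\label{eq:convex}
\prod_{j=1}^m(1-\alpha u_j)\le1-\alpha+\alpha\prod_{j=1}^m(1-u_j)
\qquad(u_1,\dots,u_m\in[0,1]).
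\end{equation}
It holds because $x\mapsto\prod_j(1-xu_j)$ is a product of nonnegative nonincreasing affine functions on $[0,1]$, and is therefore convex.

\begin{claim}\label{cl:add}
Let $\Pi^*$ be the function of a system of smaller size. Let $g_1,\dots,g_m$ be products of length at most $k-1$ whose addition to that system gives a system. Put $u_j=\alpha^{k-1-|g_j|}g_j$. Then
\[
\E\Bigl[\Pi^*\prod_{j=1}^m(1-u_j)\Bigr]\ge\sigma_m\E[\Pi^*].
\]
\end{claim}

\begin{proof}
Add the products one at a time. Adding $g_j$ multiplies the current function $\widetilde\Pi$ by $1-\alpha u_j$. By induction and Lemma~\ref{lem:weight}(i),
\[
\E[\alpha u_j\widetilde\Pi]\le\alpha^{k-|g_j|}W(g_j)\E[\widetilde\Pi]\le\alpha^k\E[\widetilde\Pi].
\]
Therefore $\E[\Pi^*\prod_j(1-\alpha u_j)]\ge(1-\alpha^k)^m\E[\Pi^*]$. Now apply \eqref{eq:convex} and rearrange.
\end{proof}

We choose a variable $\xi_i$ as follows. If $f$ has a negative literal, let $1-\xi_i$ be one. Otherwise take $\xi_i$ from Lemma~\ref{lem:weight}(ii). Split $\cF$ into three parts: $\cF^-$ consists of the members containing $1-\xi_i$, $\cF^+$ of the members in which $\xi_i$ occurs in a positive literal, and $\cF^\circ$ of the rest.

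Let $U$ be the product of the factors of $\Pi$ belonging to $\cF^-$, evaluated at $\xi_i=0$. Let $B_0$ and $B_1$ be the product of the factors belonging to $\cF^+\cup\cF^\circ$, evaluated at $\xi_i=0$ and at $\xi_i=1$. These are functions of the other variables, and
\[
\Pi|_{\xi_i=0}=UB_0,\qquad \Pi|_{\xi_i=1}=B_1,\qquad 0\le U\le1,\qquad 0\le B_1\le B_0 .
\]
Observe that $B_0$ is the function of a system $\mathcal S_0$ on the other variables. Its members are obtained from $\cF^+\cup\cF^\circ$ by substituting $\xi_i=0$ and discarding those that vanish.

\begin{claim}\label{cl:ratios}
We have $\E[UB_0]\ge\sigma_s\E[B_0]$ and $\E[B_1]\ge\sigma_{2s}\E[B_0]$.
\end{claim}

\begin{proof}
Write the members of $\cF^-$ as $(1-\xi_i)g_j$ for $1\le j\le m$, where $m\le s$. In the notation of Claim~\ref{cl:add} we have $U=\prod_j(1-u_j)$. Adding $g_1,\dots,g_m$ to $\mathcal S_0$ gives a system, since no site is used more often than in $\cF$. The first inequality now follows from Claim~\ref{cl:add}.

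For the second, let $B\ge B_0$ be the function of the system formed by $\cF^\circ$ on the other variables. Suppose that $\xi_i$ occurs in exactly one literal of $m_1$ members of $\cF^+$, and in two literals of $m_2$ members. These literals lie at the sites $2i\pm1$, so $m_1+2m_2\le2s$.

Set $\xi_i=1$. A member of the first kind becomes a product $g$ and contributes the factor $1-\alpha^{k-1-|g|}g$. By Claim~\ref{cl:add}, the product of $B$ with these $m_1$ factors has expectation at least $\sigma_{m_1}\E[B]$. A member of the second kind becomes a product $g$ and contributes the factor $1-w$, where $w=\alpha^{k-2-|g|}g$. By induction and Lemma~\ref{lem:weight}(i), $\E[wB]\le\alpha^{k-2}\E[B]$. As all factors lie in $[0,1]$, it follows that
\[
\E[B_1]\ge\bigl(\sigma_{m_1}-m_2\alpha^{k-2}\bigr)\E[B].
\]
For $j<2s$, condition \ref{A4} gives
\[
\sigma_j-\sigma_{j+1}=\alpha^{k-1}(1-\alpha^k)^j\ge\alpha^{k-2}/2 .
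\]
Hence $\sigma_{m_1}-m_2\alpha^{k-2}\ge\sigma_{m_1+2m_2}\ge\sigma_{2s}>0$. Since $B\ge B_0$, the claim follows.
\end{proof}

If $\xi_i$ is unmarked, then
\begin{equation}\label{eq:Z}
\E[\Pi]=q\,\E[UB_0]+p\,\E[B_1].
\end{equation}
We distinguish three cases.

\medskip\noindent\textbf{Case 1:} $f$ contains $1-\xi_i$.

Then $\xi_i$ is unmarked. Write $f=(1-\xi_i)f'$, so that $\xi_i$ does not occur in $f'$ and $W(f)=\alpha W(f')$. Let $\Pi'=B_0\prod_j(1-\alpha u_j)$ be the function of the system obtained by adding $g_1,\dots,g_m$ to $\mathcal S_0$, as at the start of the proof of Claim~\ref{cl:ratios}. This system has smaller size, and $UB_0\le\Pi'$. By induction,
\[
\E[f\,\Pi]=q\,\E[f'UB_0]\le q\,\E[f'\Pi']\le qW(f')\,\E[\Pi'].
\]
By \ref{A1} and Claim~\ref{cl:ratios}, $q(1-\alpha)\E[B_0]\le p\alpha\E[B_1]$. Together with \eqref{eq:convex} and \eqref{eq:Z}, this gives
\[
q\,\E[\Pi']\le q\alpha\,\E[UB_0]+q(1-\alpha)\E[B_0]\le\alpha\,\E[\Pi].
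\]
Thus $\E[f\,\Pi]\le\alpha W(f')\E[\Pi]=W(f)\E[\Pi]$.

\medskip
In the other two cases $f$ has no negative literal. Let $f_0\le f_1$ be as in Lemma~\ref{lem:weight}(ii), and put
\[
\overline B=(1-\beta)B_0+\beta B_1 .
\]

\medskip\noindent\textbf{Case 2:} $f$ has no negative literal and $\xi_i$ is marked.

Here $\cF^-$ is empty, so averaging $\Pi$ over $\xi_i$ gives $\overline B$. Since $f_0\le f_1$ and $B_1\le B_0$,
\[
(1-\beta)f_0B_0+\beta f_1B_1\le\bigl((1-\beta)f_0+\beta f_1\bigr)\overline B .
\]
Taking expectations and using \eqref{eq:t}, we get $\E[f\,\Pi]\le t\,\E[f_0\Pi]+\beta\,\E[f_1\Pi]$. Both $f_0$ and $f_1$ have fewer variables than $f$. By induction, the right side is at most
\[
\bigl(tW(f_0)+\beta W(f_1)\bigr)\E[\Pi]=W(f)\E[\Pi].
\]

\medskip\noindent\textbf{Case 3:} $f$ has no negative literal and $\xi_i$ is unmarked.

Delete the members of $\cF^-$ and mark $\xi_i$. This gives a system of smaller size, whose function has average $\overline B$ over $\xi_i$. The product $f_1$ is compatible with it and does not involve $\xi_i$. By induction,
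\begin{equation}\label{eq:marked}
\E[f_1\overline B]\le W(f_1)\E[\overline B].
\end{equation}
By \ref{A2} and Claim~\ref{cl:ratios}, $p(1-\beta)\E[B_0]\le q\beta\,\E[UB_0]$. Hence \eqref{eq:Z} gives
\begin{equation}\label{eq:cost}
p\,\E[\overline B]\le\beta\,\E[\Pi].
\end{equation}
Next, since $q(1-t)=p(1-\beta)$ and $U\le1$,
\begin{align*}
\E[(f-tf_0)\Pi]
&=\E\bigl[q(1-t)f_0UB_0+p(f_1-tf_0)B_1\bigr]\\
&\le p\,\E\bigl[(1-\beta)f_0B_0+(f_1-tf_0)B_1\bigr].
\end{align*}
The expression in the last brackets is pointwise at most $f_1\overline B$. Indeed, if $f_0=0$ this follows from $B_1\le\overline B$, and if $f_0=f_1=1$ it follows from \eqref{eq:t}. We now use \eqref{eq:marked}, \eqref{eq:cost} and the induction hypothesis for $f_0$ to obtain
\[
\E[f\,\Pi]\le t\,\E[f_0\Pi]+p\,\E[f_1\overline B]
\le\bigl(tW(f_0)+\beta W(f_1)\bigr)\E[\Pi]=W(f)\E[\Pi].
\]
This completes the induction.
\end{proof}

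\begin{corollary}\label{cor:positive}
The function $\Pi$ of every system satisfies $\E[\Pi]>0$.
\end{corollary}

\begin{proof}
Start from the empty family and add the members one at a time. Let $\widetilde\Pi$ be the current function and $g$ the next member. If $|g|\le k-1$, then Lemmas~\ref{lem:main} and~\ref{lem:weight}(i) give $\E[\alpha^{k-|g|}g\widetilde\Pi]\le\alpha^k\E[\widetilde\Pi]$. If $|g|=k$, then $g$ is at most the product of $k-1$ of its literals, and the same lemmas give $\E[g\widetilde\Pi]\le\alpha^{k-1}\E[\widetilde\Pi]$. So each step multiplies the expectation by at least $1-\alpha^{k-1}>0$.
\end{proof}

\section{Transversals and the main theorem}\label{sec:transversal}

\subsection{Structural reduction}

The link with Hamilton cycles is the following theorem.

\begin{lemma}[Thomassen~\cite{Th97,Th98}]\label{lem:thomassen}
Let $C$ be a Hamilton cycle of a graph $G$. If $G$ has a red-stable green-dominating set with respect to $C$, then $C$ is not the only Hamilton cycle of $G$.
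\end{lemma}

We say that $(k,s)$ is \emph{good} if, on every cycle, every family of $k$-sets in which each vertex lies in at most $s$ members has a red-stable transversal.

\begin{lemma}\label{lem:reduction}
If $(k,s)$ is good, then every Hamiltonian graph with minimum degree at least $k+1$ and maximum degree at most $s+1$ has at least two Hamilton cycles.
\end{lemma}

\begin{proof}
Let $C$ be a Hamilton cycle of such a graph $G$, and let $H=G-E(C)$. Then $k\le|N_H[v]|\le s$ for every vertex $v$. Choose a $k$-subset $D_v$ of each $N_H[v]$. If $w\in D_v$, then $v\in N_H[w]$, so $w$ lies in at most $s$ of the sets $D_v$. A red-stable transversal of these sets meets every $N_H[v]$ and is therefore green-dominating. Apply Lemma~\ref{lem:thomassen}.
\end{proof}

\subsection{The random set and the choice of parameters}

\begin{lemma}\label{lem:good}
If some triple is admissible for $(k,s)$, then $(k,s)$ is good.
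\end{lemma}

\begin{proof}
Let $(\alpha,\beta,p)$ be admissible, and let $\cD$ be a family of $k$-sets on a cycle $C$ with each vertex in at most $s$ members. Delete a vertex $\rho$ from $C$, and identify the vertices of the path $P=C-\rho$, in order, with the sites $0,1,\dots,n$. For $0\le i\le\lceil n/2\rceil$, let $\xi_i$ be independent variables with $\Pr(\xi_i=1)=p$. Put
\[
S=V(P)\cap\bigl(\{2i:\xi_i=1\}\cup\{2i+1:\xi_i=\xi_{i+1}=0\}\bigr).
\]
The set $S$ contains no two consecutive sites and avoids $\rho$, so it is always red-stable.

For $X\subseteq V(P)$, the indicator of the event $S\cap X=\varnothing$ is
\[
f_X=\prod_{2i\in X}(1-\xi_i)\prod_{2i+1\in X}(\xi_i\vee\xi_{i+1}).
\]
If both variables of one of these edges also occur in negative literals, then $f_X=0$. Otherwise, whenever one variable of an edge occurs in a negative literal, replace the edge by the singleton consisting of its other variable. This does not change the function. Thus $f_X$ is either zero or a product with exactly one literal at each site of $X$ and no others.

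Consider the nonzero products $f_D$, where $D\in\cD$ and $\rho\notin D$. They form a system with no marked variables. They all have length $k$, so the function $\Pi$ of this system is the indicator of the event $A$ that $S$ meets all members of $\cD$ avoiding $\rho$. By Corollary~\ref{cor:positive}, $\Pr(A)>0$.

If $D\in\cD$ contains $\rho$, then $f_{D\setminus\{\rho\}}$ is zero or has length $k-1$. By Lemmas~\ref{lem:main} and~\ref{lem:weight}(i),
\[
\Pr(S\cap D=\varnothing\mid A)\le\alpha^{k-1}.
\]
There are at most $s$ such members. By \eqref{eq:small}, with probability at least $1/2$ conditional on $A$, the set $S$ meets all of them. Hence some outcome $S$ is a red-stable transversal of $\cD$.
\end{proof}

It remains to exhibit admissible triples.

\begin{lemma}\label{lem:fifteen}
The triple $(\alpha,\beta,p)=(5/7,\,19/50,\,8/23)$ is admissible for $(15,15)$.
\end{lemma}

\begin{proof}
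Here $p/q=8/15$ and $t=251/375<0.67$. Conditions \ref{A1} and \ref{A2} read
\[
\sigma_{30}\ge\frac34\qquad\text{and}\qquad\sigma_{15}\ge\frac{248}{285}=0.87017\ldots
\]
Let $y=0.00643$. We have
\[
\alpha^{15}=\frac{30517578125}{4747561509943}<y,
\]
so the Bonferroni inequalities give
\[
(1-\alpha^{15})^{15}>(1-y)^{15}\ge1-15y+105y^2-455y^3>0.9077 .
\]
Squaring gives $(1-\alpha^{15})^{30}>0.8239$. Therefore
\[
\sigma_{15}>1-1.4\cdot0.0923=0.87078,\qquad
\sigma_{30}>1-1.4\cdot0.1761=0.75346 .
\]
This proves \ref{A1} and \ref{A2}. Condition \ref{A4} holds because $(10/7)\cdot0.8239>1$.

For \ref{A3}, note first that $\beta=0.38<\alpha^2$ and $t\beta^2<0.096748$. Let $\lambda=0.7176$. Then $\lambda^2>0.5149$ and $\lambda^3>0.3695$, and
\[
h_1<0.6346<0.93\lambda,\qquad
h_2<0.4768<0.93\lambda^2,\qquad
h_3<0.3379<0.93\lambda^3 .
\]
Moreover,
\[
\beta\lambda+t\beta^2<0.272688+0.096748=0.369436<\lambda^3 .
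\]
By the recurrence, $h_\ell\le0.93\lambda^\ell$ for all $\ell\ge1$. Finally $\lambda/\alpha=1.00464$, and for $\ell\le14$ Bernoulli's inequality gives
\[
(\alpha/\lambda)^\ell\ge1-14\cdot0.00464=0.93504>0.93 .
\]
Hence $h_\ell\le\alpha^\ell$ for $1\le\ell\le14$.
\end{proof}

\begin{lemma}\label{lem:general}
If $1\le s\le(3/2)^k/(ek)$, then the triple
\[
\alpha=\frac{2k}{3(k-1)},\qquad\beta=\frac\alpha2,\qquad p=\frac13
\]
is admissible for $(k,s)$.
\end{lemma}

\begin{proof}
Since $(3/2)^k<ek$ for $1\le k\le7$, we have $k\ge8$. Thus $2/3<\alpha<1$, and $t=1/2+\alpha/4<1$. From $\alpha^{k-1}<e(2/3)^{k-1}$ we get $s\alpha^{k-1}\le3/(2k)$. Bernoulli's inequality gives $\sigma_j\ge1-j\alpha^{k-1}$, so
\[
\sigma_{2s}\ge1-\frac3k=\frac{q(1-\alpha)}{p\alpha},\qquad
\sigma_s\ge1-\frac3{2k}=\frac{p(1-\beta)}{q\beta}.
\]
These are \ref{A1} and \ref{A2}. Condition \ref{A4} follows from
\[
2\alpha(1-\alpha^k)^{2s}\ge2\alpha\Bigl(1-\frac{3\alpha}{k}\Bigr)=\frac{4k(k-3)}{3(k-1)^2}\ge1 .
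\]
Finally, $\alpha>2/3$ implies that $\beta\le\alpha^2$, that $h_1\le\alpha$, that $h_2\le\alpha/2+\alpha^2/4\le\alpha^2$, and that
\[
\beta\alpha+t\beta^2=\alpha^2\Bigl(\frac58+\frac\alpha{16}\Bigr)\le\alpha^3 .
\]
The recurrence now gives $h_\ell\le\alpha^\ell$ for all $\ell$, which proves \ref{A3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transversal}]
We may assume that $\cD$ is nonempty. Part (ii) follows from Lemmas~\ref{lem:good} and~\ref{lem:general}.

For part (i), the pair $(15,15)$ is good by Lemmas~\ref{lem:good} and~\ref{lem:fifteen}. Let $k\ge15$ and $s\le k$. The bipartite incidence graph between $\cD$ and $V(C)$ has maximum degree $k$. By K\"onig's theorem it has a proper edge coloring with $k$ colors, and each member of $\cD$ is incident with every color. Keep only the edges of $15$ fixed colors. This replaces each member by a $15$-element subset, and each vertex lies in at most $15$ of these subsets. A red-stable transversal of the subsets is also one of $\cD$.
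\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=15$ all degrees are odd, and Thomason's theorem~\cite{Thomason} applies. For $r\ge16$ the pair $(r-1,r-1)$ is good by Theorem~\ref{thm:transversal}(i), so Lemma~\ref{lem:reduction} gives a second Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irregular}]
The pair $(\delta-1,\Delta-1)$ is good by Theorem~\ref{thm:transversal}(ii). Apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{Graphs with no red-stable green-dominating set}\label{sec:limit}

\subsection{A family of \texorpdfstring{$8$}{8}-sets with no transversal}

An \emph{obstruction} is a pair $(T,\cD)$, where $T$ is a disjoint union of red paths on three vertices and $\cD$ is a family of subsets of $V(T)$, with the following properties.
\begin{enumerate}[label=(O\arabic*),leftmargin=3.5em]
\item\label{O1} Every red-stable subset of $V(T)$ is disjoint from some member of $\cD$.
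\item\label{O2} Every member is red-stable and has at most $8$ vertices, and every vertex lies in at most $7$ members.
\item\label{O3} Either $T$ is empty and $\cD$ consists of one empty set, or every member has a \emph{private} vertex, that is, a vertex lying in no other member.
\end{enumerate}
The \emph{deficiency} of a member $D$ is $8-|D|$. The \emph{profile} of an obstruction is the list of its positive deficiencies, in which exponents denote multiplicities.

\begin{lemma}\label{lem:obstruction}
There is an obstruction all of whose members have exactly $8$ vertices.
\end{lemma}

\begin{proof}
To \emph{extend} a family by a new vertex, add that vertex to seven members with the largest positive deficiencies. If fewer than seven members have positive deficiency, add it to all of these. On the profile, this subtracts $1$ from the seven largest entries (or from all entries) and deletes the zeros.

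Given obstructions $X$ and $Y$, we define $X*Y$ as follows. Take disjoint copies of $X$ and $Y$ and a new red path $u^-uu^+$. Extend the family of $X$ by $u$. Extend the family of $Y$ by $u^-$ and then by $u^+$. Take the union of the two families.

We check that $X*Y$ is an obstruction. Let $S$ be red-stable. If $u\notin S$, then a member of $X$ that was disjoint from $S$ remains so after the extension. If $u\in S$, then $u^-,u^+\notin S$, and the same holds for a member of $Y$. This proves \ref{O1}. Property \ref{O2} is immediate from the construction. For \ref{O3}, old private vertices stay private. An empty member is the only member of its family, so the first vertex added to it is private.

Let $X_0$ be the obstruction with $T$ empty. We define $X_1,\dots,X_{12}$ by the table below. The profile of $X*Y$ is the union of the third column for $X$ and the fourth column for $Y$.
\[
\begin{array}{l|l|l|l}
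\text{obstruction}&\text{profile}&\text{extended once}&\text{extended twice}\\\hline
X_0&(8)&(7)&(6)\\
X_1=X_0*X_0&(7,6)&(6,5)&(5,4)\\
X_2=X_1*X_0&(6^2,5)&(5^2,4)&(4^2,3)\\
X_3=X_2*X_1&(5^3,4^2)&(4^3,3^2)&(3^3,2^2)\\
X_4=X_0*X_3&(7,3^3,2^2)&(6,2^3,1^2)&(5,1^3)\\
X_5=X_4*X_0&(6^2,2^3,1^2)&(5^2,1^3)&(4^2)\\
X_6=X_5*X_4&(5^3,1^6)&(4^3,1^2)&(3^3)\\
X_7=X_6*X_5&(4^5,1^2)&(3^5)&(2^5)\\
X_8=X_0*X_7&(7,2^5)&(6,1^5)&(5)\\
X_9=X_8*X_0&(6^2,1^5)&(5^2)&(4^2)\\
X_{10}=X_9*X_7&(5^2,2^5)&(4^2,1^5)&(3^2)\\
X_{11}=X_{10}*X_9&(4^4,1^5)&(3^4,1^2)&(2^4)\\
X_{12}=X_{11}*X_{10}&(3^6,1^2)&(2^6,1)&(1^6)
\end{array}
\]
Now put $Y_7=X_0*X_{12}$, and $Y_{j-1}=Y_j*X_{12}$ for $j=7,6,\dots,2$. Then $Y_j$ has profile $(j,1^6)$ for each $j$. In particular, $Y_1$ has profile $(1^7)$, so $Y_1*Y_1$ has empty profile.
\end{proof}

\subsection{Completion to a regular graph}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
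Let $(T,\cD)$ be given by Lemma~\ref{lem:obstruction}. For each $D\in\cD$, choose a private vertex $c_D$ and join it by green edges to the other seven vertices of $D$. Let $H_0$ be the resulting green graph on $V(T)$. It is bipartite, with the vertices $c_D$ forming one side. It has maximum degree $7$, and $N_{H_0}[c_D]=D$ for every $D$. Since the members of $\cD$ are red-stable, no edge of $H_0$ is an edge of $T$.

Take two copies of the green graph and join each vertex of degree less than $7$ to its copy. The result is again bipartite. Repeating this at most seven times gives a $7$-regular bipartite graph $H_1$ that contains $H_0$ as an induced subgraph. The vertices $c_D$ receive no new edges. Partition $V(H_1)$ into \emph{pieces}, namely the paths of $T$ and the remaining single vertices.

Let $m\ge2$, and let $H$ be the disjoint union of $m$ copies of $H_1$. List the first piece of each of the $m$ copies, then the second piece of each copy, and so on, always taking the copies in the same order. Join consecutive pieces end to end by red edges, cyclically, to form a cycle $C$ through all vertices. Consecutive pieces lie in different copies, so $C$ has no edge in common with $H$. Thus $G=C\cup H$ is a simple $9$-regular graph with Hamilton cycle $C$.

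A green-dominating set of $G$ meets every set $N_H[c_D]=D$ in the first copy of $H_1$. By \ref{O1}, it is not red-stable. This proves the theorem for $r=9$.

As $H$ is regular and bipartite, it is a union of seven disjoint perfect matchings. Deleting $9-r$ of them gives an $r$-regular graph, and deleting green edges creates no new green-dominating sets. Since $m$ is arbitrary, there are infinitely many examples for each $r$.
\end{proof}

These graphs are not uniquely Hamiltonian, because $C$ together with a green perfect matching is a cubic graph, to which Smith's theorem applies. Theorem~\ref{thm:limit} therefore limits the method and is no evidence against Conjecture~\ref{conj}.

\end{document}
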